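\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of Lipschitz estimates for nonlinear diffusion]{A short proof of Lipschitz estimates for porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted Lipschitz estimates of David and Santambrogio for the porous medium and fast diffusion equations, with a trivial potential, a quadratic one, or one with bounded derivatives. The estimates come from a single inequality for the logarithm of the weighted gradient, evaluated at a space-time maximum. The argument is the same for slow and fast diffusion, and it needs no information on free boundaries or tails. It also removes some hypotheses and doubles the stated exponential rate in the quadratic case.
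\end{abstract}

\maketitle

\section{Introduction}
This note is about non-negative solutions of
\begin{equation}\label{eq:n}
\partial_t n=\nabla\cdot(n\nabla q)\quad\text{in }(0,\infty)\times\R^d,\qquad q:=p+V,\qquad p=P(n):=\sign(\gamma)\,n^\gamma,
\end{equation}
with initial datum $n_0$ and $d\ge2$. The diffusion is slow if $\gamma>0$ and fast if $-2/d<\gamma<0$. With $\Phi(n):=\frac{|\gamma|}{1+\gamma}n^{1+\gamma}$, the equation reads $\partial_tn=\Delta\Phi(n)+\nabla\cdot(n\nabla V)$. David and Santambrogio \cite{DS} proved regularization and decay estimates for
\begin{equation}\label{eq:u}
u(t):=\sup_x\,|p(t,x)|^b\,|\nabla q(t,x)|^2
\end{equation}
when $V=0$, when $V=|x|^2/2$, and when $\nabla V$ and $D^2V$ are bounded. Our aim is to obtain these estimates, for all their exponents and data, by a simpler route.

\subsection{Historical remarks and related results}\mbox{}

\head{Estimates without drift.}
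Several values of $b$ had been treated before \cite{DS}. For $b=1/\gamma$, the bound $u\le C/t$ goes back to B\'enilan \cite{Be}, as reported in \cite{DS}; see \cite{HXZ} for manifolds. The propagation of $\|\nabla n\|_\infty$ is due to Hajj Chehade, Jazar and Monneau \cite{HJM}. For positive bounded solutions, Hu, Qian and Zhang \cite{HQZ} obtained $u\le C/t$ in the whole range considered here, as the limit of a local estimate proved with martingales. More recently, Sun and Yang \cite{SY} used De Giorgi iteration to bound the gradient of a sufficiently high power of $n$ for every diffusion exponent. In their result the power is not prescribed.

\head{The proof of David and Santambrogio.}
In \cite{DS}, a Bernstein computation leads to differential inequalities for the function $u$. To justify them, one must know that the supremum in \eqref{eq:u} is attained and is locally Lipschitz in time. For $\gamma>0$ this rests on a supply of compactly supported solutions with Lipschitz pressure. For $\gamma<0$ it rests on the global Harnack principle of \cite{BS} and on gradient tail bounds from \cite{BBDGV}. The sharp rate then uses the Aronson--B\'enilan inequality, and general data are reached by a compactness argument.

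\head{What is simplified and what is borrowed.}
We work with $f=\log(|p|^{b/2}|\nabla q|)$ and with the linear operator
\[
\cL:=\partial_t-\gamma p\,\Delta-\nabla V\cdot\nabla .
\]
The logarithm separates the weight from the gradient, and a few lines give a bound on $\cL f$ at every point, not only at maxima (Lemma~\ref{lem:key}). The coefficients of $\cL$ contain no derivative of the solution, so one explicit penalization controls spatial infinity. We can therefore use solutions bounded away from zero, even in the quadratic case, where $u=\infty$ for them. Free boundaries, tails, the regularity of $u$ and the compactness argument all drop out. The $L^\infty$ decay of $n$ is no longer an input, since it follows from the gradient bound.

The method is still Bernstein's. The quantity \eqref{eq:u}, the splitting of $D^2q$ along and across $\nabla q$, and the use of rescaling for the asymptotics are taken from \cite{DS}. Maximizing a gradient quantity multiplied by a power of $t$ is classical, see for instance \cite{LY}, and so is approximation by positive data \cite{V}. Lemma~\ref{lem:approx} is a weighted $L^1$ estimate in the manner of Herrero and Pierre \cite{HP}.

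\subsection{Preliminaries and assumptions}\mbox{}

\head{Parameters.}
We set
\[
\sigma:=\frac{\gamma b}{2},\qquad \nu:=\gamma(b+1)=2\sigma+\gamma,\qquad
\kappa:=\sigma(1-\sigma)-\frac{(d-1)\gamma^2}{4},\qquad \alpha:=\frac1{d\gamma+2},
\]
and $Z:=n^\sigma|\nabla q|$, so that $u=\sup_xZ^2$.

\begin{assumption}\label{ass}
$\gamma>-2/d$, $\ \nu>0$ and $\kappa>0$.
\end{assumption}

The condition $\kappa>0$ says that $|\gamma b-1|<\sqrt{1-\gamma^2(d-1)}$. It forces $0<\sigma<1$ and $|\gamma|<1$, hence
\[
\mu:=\min\{\kappa,\ \sigma(1-\gamma)\}\in(0,1).
\]
Assumption~\ref{ass} is exactly the hypothesis of \cite{DS} for $V=0$, and it is weaker than theirs for a generic potential. Their hypothesis for the quadratic potential implies $\gamma>-2/d$, $\nu>0$, $\kappa\ge0$ and $\gamma b<2/d$.

\head{Solutions.}
A \emph{solution} is a strong one: $n\in C([0,\infty);L^1_\loc)$, the functions $\Phi(n)$, $\partial_tn$, $\Delta\Phi(n)$ (and $\nabla n$, for a generic potential) are locally integrable for $t>0$, and \eqref{eq:n} holds a.e. This includes the well-behaved solutions of \cite[Definition 1.9]{DS}. We call a solution \emph{regular} on $[0,T]$ if $n$ and $V$ are smooth and $n$, $1/n$, $\nabla n$ are bounded on $[0,T]\times\R^d$. We use three classical facts.
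\begin{itemize}
\item[(F1)] If $V=0$, $\gamma>-2/d$ and $0\le n_0\in L^1$, there is a unique solution in $C([0,\infty);L^1)$. Its $L^1$ and $L^\infty$ norms are non-increasing, and so is the $L^1$ distance between two such solutions. See \cite[Chapter 9]{V} and \cite{HP,V06}.
\item[(F2)] If $n_0$ and $\nabla V$ are smooth and bounded with all their derivatives, and $\inf n_0>0$, there is a regular solution on every $[0,T]$, and
\[
e^{-t\|\Delta V\|_\infty}\inf n_0\le n\le e^{t\|\Delta V\|_\infty}\sup n_0 .
\]
The equation is uniformly parabolic in this range; see \cite[Chapter V, \S8]{LSU}.
\item[(F3)] If $w,\Delta w\in L^1_\loc$, then $\Delta|w|\ge\sign(w)\Delta w$ in distributions \cite{K}.
\end{itemize}

\head{Time-dependent scaling.}
If $n$ is the solution for $V=0$, then the solution for $V=|x|^2/2$ with the same datum is
\begin{equation}\label{eq:scale}
\hat n(s,y)=e^{ds}\,n\big(\alpha(e^{s/\alpha}-1),\,e^sy\big).
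\end{equation}
This change of variables takes regular solutions to regular solutions.

\head{The meaning of $\boldsymbol u$.}
At any time, including $t=0$, we read \eqref{eq:u} as an essential supremum over $\{n>0\}$, provided that $n$ is continuous and $p$ is locally Lipschitz on that set. Otherwise $u=\infty$. Since $n\nabla q=\nabla\Phi(n)+n\nabla V$, for locally bounded $n$ the bound $u\le L^2$ is equivalent to
\begin{equation}\label{eq:flux}
|\nabla\Phi(n)+n\nabla V|\le L\,n^{1-\sigma},
\end{equation}
where the gradient is distributional. Inequality \eqref{eq:flux} passes to the limit if the densities converge boundedly in $L^1_\loc$ while $\nabla V$ and $L$, which may depend on $x$, converge locally uniformly. All limits of estimates below are taken in this way.

\subsection{Main results}\mbox{}

\head{Decay estimates.}
We begin with the estimates for regular solutions.

\begin{proposition}\label{prop}
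Under Assumption~\ref{ass}, let $n$ be a regular solution on $[0,T]$.
\begin{itemize}
\item \textbf{Trivial or generic $\boldsymbol V$.} If $G:=\|\nabla V\|_\infty$ and $K:=(d+1)\|D^2V\|_\infty$ are finite and $n\le N$, then
\begin{gather}
\sqrt{u(T)}\le N^{\nu/2}\sqrt{(T^{-1}+2K)/\mu}+N^\sigma G,\label{eq:reg}\\
u(T)\le e^{2KT}u(0).\label{eq:prop}
\end{gather}
\item \textbf{Quadratic $\boldsymbol V$.} If $V=|x|^2/2$ and $Z(0,x)\le L(1+\delta^2|x|^2)$ with $L,\delta>0$, then for some $C=C(d,\gamma,b,T)$
\begin{equation}\label{eq:quad}
Z(T,x)\le L\,(1+\delta^2e^{2T}|x|^2)\exp\big((\sigma d-1)T+C\delta^2\sup n^\gamma\big).
\end{equation}
\end{itemize}
\end{proposition}

The next three theorems contain Theorems 1.12 and 1.14 and Proposition 1.11 of \cite{DS}.

\begin{thm}[Trivial potential]\label{thm:0}
Under Assumption~\ref{ass}, let $V=0$ and let $n_0\in L^1(\R^d)$ have mass $M$. Then for all $t>0$
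\[
u(t)\le C(d,\gamma,b)\,M^{2\alpha\nu}\,t^{-1-\gamma d(b+1)\alpha},
\]
and the exponent of $t$ is sharp. If $n_0$ is also bounded, then $u(t)\le\|n_0\|_\infty^\nu/(\mu t)$.
\end{thm}

\begin{thm}[Quadratic potential]\label{thm:2}
Let Assumption~\ref{ass} hold, with $\kappa=0$ also allowed if $\gamma b<1$. Let $V=|x|^2/2$, $n_0\in L^1(\R^d)$ and $u(0)<\infty$. Then for all $t>0$
\[
u(t)\le u(0)\,e^{-(2-\gamma bd)t}.
\]
\end{thm}

The rate stated in \cite{DS} is $1-\gamma bd/2$.

\begin{thm}[Generic potential]\label{thm:V}
Under Assumption~\ref{ass}, let $\nabla V,D^2V\in L^\infty(\R^d)$ and let $n$ be a bounded solution. There is $C=C(d,\gamma,b,V,\|n\|_\infty)$ such that for all $t>0$
\[
u(t)\le C\max\{1,t^{-1}\}\qquad\text{and}\qquad u(t)\le C\max\{1,u(0)\}.
\]
\end{thm}

\head{Convergence to the Barenblatt profile.}
Let $\Lambda(t):=1+t/\alpha$. The Barenblatt solution issued from the origin at time $-\alpha$ has pressure gradient $-x/\Lambda(t)$ on its positivity set.

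\begin{thm}[Weighted convergence of the gradient]\label{thm:B}
Let $\gamma,b$ be as in Theorem~\ref{thm:2}. Let $V=0$, $n_0\in L^1(\R^d)$ and $C_0:=\sup_x|p_0|^b|\nabla p_0+x|^2<\infty$. Then for all $t>0$
\[
\sup_x|p(t,x)|^b\,\Big|\nabla p(t,x)+\frac{x}{\Lambda(t)}\Big|^2\le\frac{C_0}{\Lambda(t)^2}.
\]
\end{thm}

This improves the power $-2+\alpha(1-\gamma bd/2)$ of \cite[Theorem 1.18]{DS}. The explicit factors of $t$ in that statement must be read as $\Lambda(t)$, as the Barenblatt solution, for which $C_0=0$, shows. We do not revisit the two corollaries of \cite{DS} or its discussion of bounded domains.

\head{Plan of the paper.}
Section~\ref{sec:decay} proves the proposition and Theorems~\ref{thm:0}--\ref{thm:V}. Section~\ref{sec:large} proves Theorem~\ref{thm:B}.

\section{Decay of the Lipschitz norms}\label{sec:decay}
Write
\[
a:=\gamma p=|\gamma|n^\gamma>0,\qquad g:=\nabla\log n,\qquad \xi:=\nabla q .
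\]
Then $\nabla p=ag$, $\nabla a=\gamma ag$, $\xi=ag+\nabla V$ and $\cL=\partial_t-a\Delta-\nabla V\cdot\nabla$.

\begin{lemma}\label{lem:key}
Let $\kappa>0$, and let $n$ be a smooth positive solution with $V$ smooth. Suppose that $\sigma\Delta V-e\cdot D^2Ve\le K$ for all unit vectors $e$. Wherever $Z>0$, the function $f:=\log Z$ satisfies
\[
\cL f\le K+\frac{14}{\mu}\,a|\nabla f|^2-\frac\mu2\,\frac{|\nabla p|^2}{a}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:n} says that $\partial_t\log n=\nabla\cdot\xi+g\cdot\xi$. Multiplying by $a$ gives $\partial_tq=a\nabla\cdot\xi+|\xi|^2-\nabla V\cdot\xi$. Expanding the first identity and taking the gradient of the second, we get
\begin{equation}\label{eq:two}
\cL\log n=\Delta V+(1+\gamma)a|g|^2,\qquad
\cL\xi=a\big(2D\xi\,g+\gamma(\nabla\cdot\xi)g\big)-D^2V\xi .
\end{equation}
At the point considered, choose axes so that $\xi=|\xi|e_1$. The matrix $H:=D\xi/|\xi|$ is symmetric, and its first column is $h:=\nabla\log|\xi|$. Let $H':=(H_{ij})_{i,j\ge2}$. The Hessian of $\log|\cdot|$ at $\xi$ is $|\xi|^{-2}\operatorname{diag}(-1,1,\dots,1)$, so by the chain rule
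\begin{align*}
\cL\log|\xi|&=\frac{e_1\cdot\cL\xi}{|\xi|}+a\big(h_1^2-|H'|^2\big)\\
&=a\big(2g\cdot h+\gamma g_1h_1+h_1^2+\gamma g_1\tr H'-|H'|^2\big)-\partial_{11}V .
\end{align*}
Completing the square gives $\gamma g_1\tr H'-|H'|^2\le(d-1)\gamma^2g_1^2/4$. Since $f=\sigma\log n+\log|\xi|$, we add $\sigma$ times the first identity in \eqref{eq:two} and substitute $h=\nabla f-\sigma g$:
\[
\cL f\le K+a\Big(-\kappa g_1^2-\sigma(1-\gamma)\sum_{i\ge2}g_i^2
+2g\cdot\nabla f+(\gamma-2\sigma)g_1\partial_1f+(\partial_1f)^2\Big).
\]
The bracket is at most $-\mu|g|^2+5|g||\nabla f|+|\nabla f|^2\le-\frac\mu2|g|^2+\frac{14}\mu|\nabla f|^2$. Finally, $a|g|^2=|\nabla p|^2/a$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
In the quadratic case set $K:=\sigma d-1$, so that Lemma~\ref{lem:key} applies in both cases. For $\delta>0$ let $\psi(t,x):=\log(1+\delta^2e^{2t}|x|^2)\ge0$. On $[0,T]\times\R^d$,
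\[
|\nabla\psi|\le\delta e^T,\qquad\Delta\psi\le2d\,\delta^2e^{2T},\qquad\partial_t\psi=x\cdot\nabla\psi\ge0 .
\]
Hence $-\cL\psi=a\Delta\psi+(\nabla V-x)\cdot\nabla\psi$, and
\[
\frac{14}\mu a|\nabla\psi|^2-\cL\psi\le\omega:=\Big(\frac{14}{\mu}+2d\Big)\delta^2e^{2T}\sup a+G\delta e^T,
\]
where the term $G\delta e^T$ is omitted in the quadratic case.

Let $\theta(t)$ be $\sqrt t$ or $e^{-\lambda t}$. Since $Z$ grows at most linearly in $x$, the function $\theta Ze^{-\psi}$ attains its maximum over $[0,T]\times\R^d$ at some point $(t_0,x_0)$. We may assume that the maximum is positive. If $t_0>0$, then $\nabla f=\nabla\psi$ and $\cL(f-\psi+\log\theta)\ge0$ at this point, and Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:max}
\frac\mu2\,\frac{|\nabla p|^2}{a}\le\frac{\theta'}{\theta}+K+\omega\qquad\text{at }(t_0,x_0).
\end{equation}

Take first $\theta=\sqrt t$, with $G<\infty$. Then $t_0>0$. Since $a\le n^\gamma$, inequality \eqref{eq:max} gives $t_0|\nabla p|^2\le n^\gamma(1+2(K+\omega)T)/\mu$. As $Z\le n^\sigma(|\nabla p|+G)$ and $\nu,\sigma>0$, we obtain for every $x$
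\[
\sqrt T\,Z(T,x)\,e^{-\psi(T,x)}\le\sqrt{t_0}\,Z(t_0,x_0)\le N^{\nu/2}\sqrt{\frac{1+2(K+\omega)T}{\mu}}+\sqrt T\,N^\sigma G .
\]
Letting $\delta\to0$ proves \eqref{eq:reg}.

Take now $\theta=e^{-\lambda t}$ with $\lambda>K+\omega$. Then \eqref{eq:max} is impossible, so $t_0=0$. Letting $\lambda\downarrow K+\omega$, we find
\[
Z(T,x)\,e^{-\psi(T,x)}\le e^{(K+\omega)T}\sup_y Z(0,y)\,e^{-\psi(0,y)} .
\]
This gives \eqref{eq:quad} in the quadratic case, and \eqref{eq:prop} as $\delta\to0$ in the other.\qed

\subsection{Approximation by regular solutions}
Let $\nabla V$ and $D^2V$ be bounded, and let $n$ be a bounded solution. For $0<\eps<1$ put $m_\eps:=\max\{n_0,\eps\}$, and let $\eta_j$ be standard even mollifiers. Let $n_{\eps,j}$ be the regular solution given by (F2) with potential $V_j:=V*\eta_j$ and initial pressure $P(m_\eps)*\eta_j$.

\begin{lemma}\label{lem:approx}
Under Assumption~\ref{ass}, for every $T>0$ and every ball $B$,
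\[
\lim_{\eps\to0}\ \limsup_{j\to\infty}\ \|n_{\eps,j}(T)-n(T)\|_{L^1(B)}=0 .
\]
\end{lemma}

\begin{proof}
Write $\tilde n=n_{\eps,j}$, $w=|n-\tilde n|$ and $R^2=1+\eps^\gamma$. Constants $C$ do not depend on $\eps$ or $j$. By (F2), $\eps/C\le\tilde n\le C$ on $[0,T]$, and therefore $|\Phi(n)-\Phi(\tilde n)|\le CR^2w$. Indeed, $\Phi$ is locally Lipschitz if $\gamma>0$, while for $\gamma<0$ concavity bounds the difference quotient by $\Phi(\tilde n)/\tilde n$. By (F3),
\[
\partial_tw\le\Delta|\Phi(n)-\Phi(\tilde n)|+\nabla\cdot(w\nabla V)+|E|,\qquad E:=\nabla\cdot\big(\tilde n\nabla(V-V_j)\big).
\]
We test with $\zeta=\exp(-\sqrt{1+|x|^2/R^2})$, for which $|\nabla\zeta|\le\zeta$ and $|\Delta\zeta|\le CR^{-2}\zeta$. Gronwall's lemma gives
\[
\int w(T)\zeta\le C\int w(0)\zeta+C\int_0^T\!\!\int|E|\zeta .
\]
The last term is zero if $V=0$. In general it tends to zero as $j\to\infty$, because $|\nabla\tilde n|\le C_\eps t^{-1/2}$ by \eqref{eq:reg}, while $\nabla(V-V_j)$ and $\Delta(V-V_j)$ tend to zero boundedly and a.e. The first term on the right has a limit at most $C\eps R^d$. This vanishes as $\eps\to0$, because $\gamma>-2/d$. Since $R\ge1$, the weight $\zeta$ is bounded below on $B$ uniformly in $\eps$.
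\end{proof}

\subsection{Trivial potential}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
Suppose first that $n_0$ is bounded and not zero. We apply \eqref{eq:reg} to $n_{\eps,j}$, with $G=K=0$, and pass to the limit by Lemma~\ref{lem:approx}. This gives $u(t)\le\|n_0\|^\nu_\infty/(\mu t)$. Restarting at time $t/2$ and writing $N(t):=\|n(t)\|_\infty$, we get
\begin{equation}\label{eq:half}
u(t)\le\frac{2N(t/2)^\nu}{\mu t}.
\end{equation}

This estimate in turn bounds $N$. Below, $c$ and $C$ depend only on $d,\gamma,b$. Fix $T$, let $S:=\sup_{0<t\le T}t^{d\alpha}N(t)<\infty$, and choose $t\le T$ with $t^{d\alpha}N(t)\ge S/2$. Then $N(t/2)\le2^{1+d\alpha}N(t)$, so \eqref{eq:half} and \eqref{eq:flux} give
\[
|\nabla n^{1+\gamma}(t)|\le C\,N(t)^{1+\gamma/2}\,t^{-1/2}.
\]
Thus $n(t)\ge N(t)/2$ on some ball of radius $c\,N(t)^{\gamma/2}t^{1/2}$, and
\[
M\ge c\,N(t)^{1+d\gamma/2}\,t^{d/2}\ge c\,(S/2)^{1/(2\alpha)} .
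\]
As $T$ is arbitrary, $N(t)\le CM^{2\alpha}t^{-d\alpha}$ for all $t>0$. Inserting this in \eqref{eq:half} gives $u(t)\le CM^{2\alpha\nu}t^{-1-d\alpha\nu}$, which is the claim.

For $n_0\in L^1$, the solutions with data $\min\{n_0,k\}$ satisfy these last two bounds uniformly in $k$. They converge to $n(t)$ in $L^1$ by (F1), so the estimate passes to the limit.

For the Barenblatt solution $t^{-d\alpha}F(xt^{-\alpha})$, scaling gives $u(t)=u(1)\,t^{-1-d\alpha\nu}$ with $u(1)>0$. Its time translates have integrable data of a fixed mass, so the exponent is sharp.
\end{proof}

\subsection{Generic potential with bounded derivatives}
We need to know that the approximation respects a bound on $u(0)$. Let $V$ be generic or quadratic. Suppose that $u(0)\le L^2$ with $L>0$, that $m_\eps$ is bounded, and that $P(m_\eps)$ is Lipschitz. Then the mollified datum satisfies
\begin{equation}\label{eq:init}
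Z_{\eps,j}(0,x)\le(1+o(1))\max\{L,\eps^\sigma|\nabla V(x)|\}\qquad\text{as }j\to\infty,\text{ uniformly in }x.
\end{equation}
Indeed, $n_{\eps,j}(0)\to m_\eps$ uniformly, and $\nabla q_{\eps,j}(0)$ is the mollification of $\nabla P(m_\eps)+\nabla V$. This field is bounded a.e.\ by $m_\eps^{-\sigma}\max\{L,\eps^\sigma|\nabla V|\}$, a function whose logarithm is uniformly continuous.

\begin{proof}[Proof of Theorem~\ref{thm:V}]
For $T\le1$, the constants $N,G,K$ of the solutions $n_{\eps,j}$ are bounded independently of $\eps$ and $j$. So \eqref{eq:reg} and Lemma~\ref{lem:approx} give $u(T)\le C/T$. For $T>1$, restarting at time $T-1$ gives $u(T)\le C$.

If $u(0)<\infty$, then $P(m_\eps)$ is Lipschitz, and \eqref{eq:prop} with \eqref{eq:init} gives $u(T)\le e^{2KT}u(0)$ in the limit. Using this for $T\le1$ proves the second estimate.
\end{proof}

\subsection{Quadratic potential}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
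Let $L>\sqrt{u(0)}$. The function $P(m_\eps)\ge P(\eps)$ is locally Lipschitz. Where it exceeds $P(\eps)$, its radial derivative is at most $L\eps^{-\sigma}-|x|$ a.e., which is below $-1$ outside a ball. Integrating along rays, we see that $m_\eps=\eps$ outside a larger ball. Hence $n_0$ is bounded and $P(m_\eps)$ is Lipschitz.

Suppose that $\kappa>0$. We build $n_{\eps,j}$ with $V=0$ and rescale it by \eqref{eq:scale}. The rescaled functions are regular solutions for the quadratic potential. They lie between $\eps$ and a fixed constant on $[0,T]$, and by Lemma~\ref{lem:approx} they approximate our solution at time $T$.

Choose $\delta:=\eps^\sigma/L$. By \eqref{eq:init}, $Z_{\eps,j}(0,x)\le(1+o(1))L(1+\delta^2|x|^2)$, so \eqref{eq:quad} applies. Its error term satisfies
\[
\delta^2\sup n^\gamma\le CL^{-2}\big(\eps^{2\sigma}+\eps^{\nu}\big),
\]
which tends to zero with $\eps$. Letting $j\to\infty$, then $\eps\to0$, then $L\downarrow\sqrt{u(0)}$, we obtain $u(T)\le u(0)e^{2(\sigma d-1)T}$, as claimed.

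If $\kappa=0$ and $\sigma<1/2$, every slightly larger $\sigma'$ satisfies Assumption~\ref{ass}. The case just proved gives
\[
n^{2\sigma'}|\nabla q|^2\le\|n_0\|_\infty^{2(\sigma'-\sigma)}\,u(0)\,e^{2(\sigma'd-1)t},
\]
and we let $\sigma'\downarrow\sigma$.
\end{proof}

\begin{remark}
For $V=0$ and $\gamma<0$, a $1/t$ bound also follows from two classical inequalities: $\Delta p\ge-d\alpha/t$ \cite{AB} and $\partial_tp\le|p|/t$ \cite{BC}. Together they give $|\nabla p|^2=\partial_tp-a\Delta p\le2\alpha|p|/t$, with the optimal constant found in \cite{DS} for $b=-1$. We claim no novelty for this observation, which is not used above.
\end{remark}

\section{Behavior at large times}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In \eqref{eq:scale} take $s=\alpha\log\Lambda$ and $y=\Lambda^{-\alpha}x$, where $\Lambda=\Lambda(t)$. Then $\hat n(s,y)=\Lambda^{d\alpha}n(t,x)$ and $\nabla\hat p(s,y)=\Lambda^{1-\alpha}\nabla p(t,x)$. Therefore
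\[
\hat n^\sigma\,|\nabla\hat p+y|=e^{(\sigma d-1)s}\,n^\sigma\,|\Lambda\nabla p+x| .
\]
By Theorem~\ref{thm:2}, the left-hand side is at most $\sqrt{C_0}\,e^{(\sigma d-1)s}$. Hence $|p|^b|\Lambda\nabla p+x|^2\le C_0$.
\end{proof}

\end{document}
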